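\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm-int}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\NR}{N_{\mathbb{R}}}
\newcommand{\MR}{M_{\mathbb{R}}}
\newcommand{\MA}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\htor}{\mathrm{h}^{\mathrm{tor}}}
\newcommand{\htrop}{\mathrm{h}^{\mathrm{trop}}}
\newcommand{\hcan}{\widehat{\mathrm{h}}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
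\newcommand{\bth}{\boldsymbol{\vartheta}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ri}{ri}

\begin{document}

\title{Heights of subvarieties of tori for singular toric metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the local toric height of any subvariety of a split torus with respect to any family of semipositive toric singular metrics. The height is the difference of a tropical term, computed by integrals of concave functions, and a non-negative defect, which is bounded independently of the metrics. This yields a necessary and sufficient condition for finiteness. Over a number field, the optimal bound for the sum of the defects is the canonical height. These results extend a theorem of Peralta Alvarez on the height of the torus itself, and remove the integrability hypothesis from its mixed version.
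\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A metrized line bundle on a projective variety assigns a height to every subvariety. When the metric is singular, as in the theories of Yuan and Zhang \cite{YZ}, Burgos and Kramer \cite{BK}, and Cai and Gubler \cite{CG}, these heights are obtained by a limiting process and may be infinite. One then has to decide which subvarieties have finite height, and to compute it. This article treats both problems for toric metrics over a local field.

\subsection{Toric heights for singular metrics}
Let $U$ be a split torus of dimension $d$ over a local field $K$, with character lattice $M$ and cocharacter lattice $N$. Building on work of Burgos, Philippon and Sombra \cite{BPS}, Peralta Alvarez \cite{Per1} showed that the nef toric compactified arithmetic divisors $\overline D$ on $U$ correspond to the closed concave functions $\vartheta$ on $\MR$ with bounded effective domain. We call them \emph{nef divisors} for short, and call $\vartheta$ the \emph{roof function}. If $\Delta$ is the closure of the domain of $\vartheta$, the main theorem of \cite{Per1} reads
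\begin{equation}\label{eq:per}
\htor(U;\overline D)=(d+1)!\int_\Delta\vartheta .
\end{equation}
Thus the height of $U$ is finite exactly when $\vartheta$ is integrable. For distinct divisors $\overline D_0,\dots,\overline D_d$, the height is identified with a mixed integral, provided that all the sup-convolutions $\vartheta_I=\boxplus_{i\in I}\vartheta_i$ are integrable \cite[Corollary 4.3.14]{Per1}. The global form of \eqref{eq:per} is proved in \cite{Per2}. Otte \cite{Ott} extends the convex-analytic description to other valued fields and relates the local toric height to the local height.

\subsection{Subvarieties}
For continuous metrics, the local toric height of \cite{BPS} is defined for every cycle. It is computed in \cite{BPS} for toric subvarieties, and by Gualdi \cite{Gua} for hypersurfaces, in terms of Ronkin functions. Over non-archimedean fields, Burgos, Gubler and K\"unnemann \cite{BGK} compute local heights for piecewise smooth Green's functions tropically, and Lin \cite{Lin} studies the Monge--Amp\`ere measures of toric metrics on subvarieties. For singular metrics, Biswas and Cai \cite{BC} express global heights through concave transforms on Okounkov bodies, which are defined by the asymptotics of spaces of sections. As far as we know, the following questions were left open.
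\begin{enumerate}
\item What replaces \eqref{eq:per} for an arbitrary subvariety $Y\subset U$?
\item For which roof functions $\vartheta_0,\dots,\vartheta_{\dim Y}$ is the height of $Y$ finite?
\end{enumerate}

\subsection{Main results}
Let $Y\subset U$ be a subvariety of dimension $n$. Let $\Sigma$ be its \emph{tropical fan}, that is, its tropicalization for the trivial absolute value. We denote the maximal cones of $\Sigma$ by $\sigma$ and their multiplicities by $m_\sigma$. Let $\overline D_0,\dots,\overline D_n$ be nef divisors, with roof functions $\vartheta_i$ and compact convex sets $\Delta_i$.

We attach two quantities to these data. The \emph{tropical height} $\htrop$ (Definition \ref{dfn:height}) depends only on $\Sigma$ and the $\vartheta_i$. The \emph{defect} $\delta$ (Definition \ref{dfn:defect}) is a Monge--Amp\`ere integral on $Y\times\Gm$.

\begin{thm-int}\label{thm1}
There is a constant $C_Y$ such that, for all nef divisors $\overline D_0,\dots,\overline D_n$,
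\begin{gather*}
\htor(Y;\overline D_0,\dots,\overline D_n)=\htrop(Y;\overline D_0,\dots,\overline D_n)-\delta(Y;\overline D_0,\dots,\overline D_n),\\
0\le\delta(Y;\overline D_0,\dots,\overline D_n)\le C_Y\prod_{i=0}^n\diam(\Delta_i).
\end{gather*}
The defect vanishes for all families of nef divisors if and only if $\Trop(Y^{\an})=|\Sigma|$.
\end{thm-int}

The bound does not involve the values of the roof functions, so it holds however singular the metrics are. The theorem is proved in \ref{thm:bound}, \ref{thm:exact} and \ref{prop:vanish}.

We next compute the tropical height. For a compact convex set $\Delta$, let $\deg_Y(\Delta)$ be the degree of $Y$ with respect to the associated compactified divisor (Lemma \ref{lem:deg}). For a maximal cone $\sigma$ with linear span $V_\sigma$, put
\[
\vartheta_\sigma(z)\coloneqq\sup\{\vartheta(y)\mid y|_{V_\sigma}=z\},\qquad z\in V_\sigma^\vee .
\]
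We give $V_\sigma^\vee$ the Haar measure for which the dual of $N\cap V_\sigma$ has covolume one. For $\bth=(\vartheta_0,\dots,\vartheta_n)$, we define the \emph{mixed integral along} $\sigma$ as the principal value
\begin{equation}\label{eq:MI}
\MI_\sigma(\bth)\coloneqq\lim_{R\to\infty}\ \sum_{\emptyset\ne I\subset\{0,\dots,n\}}(-1)^{n+1-|I|}\int_{\{\nabla\vartheta_{I,\sigma}\in\sigma,\ \|\nabla\vartheta_{I,\sigma}\|\le R\}}\vartheta_{I,\sigma}.
\end{equation}
Each of these integrals is finite, and the limit always exists in $\R\cup\{-\infty\}$ (Lemma \ref{lem:Theta}). If all the $\vartheta_i$ are equal to $\vartheta$, the limit is $(n+1)!\int_{\{\nabla\vartheta_\sigma\in\sigma\}}\vartheta_\sigma$.

\begin{thm-int}\label{thm2}
The following statements hold without any integrability assumption.
\begin{enumerate}
\item For a nef divisor $\overline D$, with $\vartheta_{\max}=\max\vartheta$,
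\[
\frac{\htrop(Y;\overline D)}{n+1}=\vartheta_{\max}\deg_Y(\Delta)-\int_{-\infty}^{\vartheta_{\max}}\bigl(\deg_Y(\Delta)-\deg_Y(\{\vartheta\ge r\})\bigr)\dd r .
\]
\item If $\vartheta_i\le0$ for all $i$, then
\begin{gather*}
\sum_\sigma m_\sigma\MI_\sigma(\bth)\le\htrop(Y;\overline D_0,\dots,\overline D_n)\le\min_\sigma m_\sigma\MI_\sigma(\bth),\\
\htrop(Y;\overline D_0,\dots,\overline D_n)=\lim_{\varepsilon\to0^+}\sum_\sigma m_\sigma\MI_\sigma\bigl(\vartheta_0-\varepsilon\|\cdot\|^2,\dots,\vartheta_n-\varepsilon\|\cdot\|^2\bigr).
\end{gather*}
\item The height $\htor(Y;\overline D_0,\dots,\overline D_n)$ is finite if and only if $\MI_\sigma(\bth)$ is finite for every $\sigma$. In particular, $\htor(Y;\overline D)$ is finite if and only if $\vartheta_\sigma\in L^1(\{\nabla\vartheta_\sigma\in\sigma\})$ for every $\sigma$.
\item For the torus itself, $\htor(U;\overline D_0,\dots,\overline D_d)=\MI_{\NR}(\bth)$.
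\end{enumerate}
\end{thm-int}

The sign condition in (ii) is only a normalization, since adding $c$ to $\vartheta_i$ adds $c\deg_Y(\Delta_j: j\ne i)$ to the height. For $Y=U$, each of (i) and (iv) contains \eqref{eq:per}. Part (iv) also computes finite mixed heights to which \cite[Corollary 4.3.14]{Per1} does not apply (Example \ref{ex:mixed}). The theorem is proved in \ref{thm:layer}, \ref{thm:cones} and \ref{cor:finite}.

Our proof does not give an explicit value of $C_Y$ in the archimedean case. Over a number field, however, the best bound for the total defect can be identified.

\begin{thm-int}\label{thm3}
Let $Y$ be a subvariety of a split torus over a number field $\mathbb K$, and let $\Delta_0,\dots,\Delta_n$ be rational polytopes. Put $\nu_v=[\mathbb K_v:\mathbb Q_v]/[\mathbb K:\mathbb Q]$ for each place $v$. Then
\[
\sup_{\bth}\sum_v\nu_v\,\delta(Y_{\mathbb K_v};\bth)=\hcan(Y),
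\]
where $\vartheta_i$ runs over the roof functions with convex set $\Delta_i$, and $\hcan(Y)$ is the canonical height of the closure of $Y$ with respect to the toric divisors of $\Delta_0,\dots,\Delta_n$.
\end{thm-int}

Several ideas below come from earlier work. For piecewise affine roof functions, the tropical height is a Chow weight, and Philippon and Sombra \cite{PS} interpret Chow weights as degrees of a toric deformation. Proposition \ref{prop:bounded} is a form of the curvature and slope formulas for the Monge--Amp\`ere energy along a test configuration; see \cite{BHJ}. There the error term depends on the test configuration, and the main point of Theorem \ref{thm1} is that it is uniformly bounded. For hypersurfaces and continuous metrics, this uniformity can also be deduced from \cite{Gua}. Theorem \ref{thm2}(i) is modelled on the energy formula for test curves of Ross and Witt Nystr\"om \cite{RWN}.

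\subsection{Notation and conventions}
As in \cite{Per1}, a local field is $\R$, $\mathbb C$, or a complete discretely valued field. A subvariety is a closed integral subscheme of dimension $n\ge1$. All constructions extend additively to effective cycles, which is how we treat extensions of the base field. We fix a Euclidean norm on $\NR$ and the dual norm on $\MR$. The map $\Trop\colon U^{\an}\to\NR$ is given by $\langle m,\Trop(p)\rangle=-\log|\chi^m(p)|$. Green's functions are normalized as $-\log\|s\|$, as in \cite{BPS}, and $\mathrm{dd^c}\log|z|$ is the unit mass at $0$.

Let $\cL$ be the cone of globally Lipschitz convex functions on $\NR$. A nef divisor has Green's function $\varphi\circ\Trop$ and canonical Green's function $\psi\circ\Trop$, where
\[
\varphi(x)=\sup_{y}\bigl(\vartheta(y)-\langle y,x\rangle\bigr),\qquad\psi(x)=\max_{y\in\Delta}\bigl(-\langle y,x\rangle\bigr).
\]
The map $\overline D\mapsto\varphi$ is an additive bijection onto $\cL$ \cite[Theorem 4.3.3]{Per1}, and we use $\overline D$, $\varphi$ and $\vartheta$ interchangeably as arguments. We have
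\[
\varphi(0)=\max\vartheta,\qquad\varphi\le\psi+\varphi(0),\qquad(\varphi-\psi)(x)=o(\|x\|)\ \text{ as }\|x\|\to\infty.
\]
We call $\varphi$ \emph{relatively bounded} if $\varphi-\psi$ is bounded, or equivalently if $\vartheta$ is bounded on $\Delta$. The following three operations preserve $\Delta$.
\begin{itemize}
\item The \emph{truncations} $\varphi^{[k]}=\max\{\varphi,\psi-k\}$ are relatively bounded. They decrease to $\varphi$, and agree with it on any given ball for large $k$.
\item The \emph{mollifications} of $\varphi$, its convolutions with a smooth approximate identity, are smooth and convex. They converge uniformly to $\varphi$.
\item For $\lambda>0$, the \emph{dilation} $\varphi^\lambda(x)=\lambda\varphi(x/\lambda)$ has roof function $\lambda\vartheta$.
\end{itemize}
Bold letters denote tuples indexed by $0,\dots,n$. The symbols $\varphi_{<i}$, $\varphi_{>i}$ and $\varphi_{\ne i}$ denote the corresponding subtuples.

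\section{Review of Monge--Amp\`ere measures and local toric heights}

This section collects the potential theory that we need. Its contents are toric cases of standard facts on the mixed relative energy \cite{BK,CG}. We include the short proofs in order to have statements free of finiteness assumptions.

\subsection{Measures}
For convex functions $f_1,\dots,f_n$ on a convex open subset of $\NR$, put
\[
\MA_Y(f_1,\dots,f_n)\coloneqq\Trop_*\bigl(\mathrm{dd^c}(f_1\circ\Trop)\wedge\dots\wedge\mathrm{dd^c}(f_n\circ\Trop)\wedge[Y]\bigr).
\]
The product is that of Bedford and Taylor if $K$ is archimedean, and that of Chambert-Loir and Ducros otherwise. For smooth convex $f$ and $\xi_1,\dots,\xi_p\in N_{\mathbb C}$, write
\[
Q_f(x;\xi_1,\dots,\xi_p)\coloneqq\det\bigl(D^2f(x)(\xi_j,\overline{\xi_k})\bigr)_{j,k}.
\]
This is a positive semidefinite hermitian form in $\xi_1\wedge\dots\wedge\xi_p$.

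If $K$ is non-archimedean, $\Trop(Y^{\an})$ is a finite polyhedral complex of pure dimension $n$, whose maximal cells $\tau$ have positive multiplicities $m_\tau$ \cite{MS}. Let $\xi_\tau$ be a basis of the lattice parallel to $\tau$, and let $\mathrm dx_\tau$ be the associated Lebesgue measure on $\tau$. Then
\begin{equation}\label{eq:NA}
\MA_Y(f,\dots,f)=n!\sum_\tau m_\tau\,Q_f(x;\xi_\tau)\dd x_\tau .
\end{equation}
If $K$ is archimedean, take local holomorphic coordinates $\zeta_j=r_j+\mathrm i\omega_j$ on the smooth locus of $Y(\mathbb C)$. Write $\Trop=F=\operatorname{Re}\Phi$ with $\Phi$ holomorphic. Then
\begin{equation}\label{eq:arch}
(\mathrm{dd^c}(f\circ\Trop))^n=n!\,(2\pi)^{-n}\,Q_f(F;\partial_{\zeta_1}\Phi,\dots,\partial_{\zeta_n}\Phi)\dd r\dd\omega .
\end{equation}

We use the following standard properties; see \cite[Chapter III]{Dem}, \cite[\S\S5.6, 6.9]{CD} and \cite{BGJK}.
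\begin{enumerate}[label=(M\arabic*)]
\item $\MA_Y(f_1,\dots,f_n)$ is a positive Radon measure. It is symmetric, additive and positively homogeneous in each entry, and vanishes if an entry is affine. It is local in the $f_j$, and vaguely continuous under their locally uniform convergence.
\item Extend $\MA_Y$ multilinearly to differences of convex functions, which include all smooth functions. If $u,v$ are such differences and one of them has compact support, then
\[
\int u\dd\MA_Y(v,f_2,\dots,f_n)=\int v\dd\MA_Y(u,f_2,\dots,f_n).
\]
\item For nef toric divisors of continuous type on a projective toric variety, $\MA_Y$ is the image of their Monge--Amp\`ere or Chambert-Loir measure on the closure $\overline Y$. That measure puts no mass on the boundary.
\end{enumerate}
We refer to the following fact as \emph{Fatou's lemma}. If positive measures $\mu_k$ converge vaguely to $\mu$ on an open set, and continuous functions $u_k\ge0$ converge locally uniformly to $u$ there, then $\int u\dd\mu\le\liminf\int u_k\dd\mu_k$.

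Let $K_0=K((T))$, with the $T$-adic absolute value. This is a local field in which $K$ is trivially valued, and the tropicalization of $Y_{K_0}$ is the weighted fan $\Sigma$. We allow cones to contain lines, so that the fan of a subtorus consists of a single cone. We write $\MA_\Sigma$ for $\MA_{Y_{K_0}}$. By \eqref{eq:NA} and mollification,
\begin{equation}\label{eq:dilate}
\MA_\Sigma(f_1^\lambda,\dots,f_n^\lambda)\ \text{ is the image of }\ \MA_\Sigma(f_1,\dots,f_n)\ \text{ under }x\mapsto\lambda x.
\end{equation}

\begin{lem}\label{lem:deg}
Let $\varphi_1,\dots,\varphi_n\in\cL$.
\begin{enumerate}
\item The total mass of $\MA_Y(\varphi_1,\dots,\varphi_n)$ is a finite number $\deg_Y(\Delta_1,\dots,\Delta_n)$, which depends only on the $\Delta_j$. It is monotone, continuous for the Hausdorff distance, and unchanged if $\MA_Y$ is replaced by $\MA_\Sigma$.
\item Suppose that $\varphi_{j,k}\to\varphi_j$ locally uniformly and $\Delta_{j,k}\to\Delta_j$. If continuous functions $u_k$ are uniformly bounded and converge locally uniformly to $u$, then
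\[
\int u_k\dd\MA_Y(\varphi_{1,k},\dots,\varphi_{n,k})\longrightarrow\int u\dd\MA_Y(\varphi_1,\dots,\varphi_n).
\]
\item The identity in \textup{(M2)} also holds if $f_j\in\cL$, $u,v\in\cL-\cL$, $u$ is bounded, and $v$ is bounded on a neighbourhood of the support of $u$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi_1'\in\cL$ satisfy $\psi_1'\ge\psi_1+\varepsilon\|\cdot\|$ for some $\varepsilon>0$. The function $\max\{\varphi_1+c,\varphi_1'\}$ equals $\varphi_1'$ outside a compact set. By (M2) with $v=1$, the two functions give the same total mass. The maximum also equals $\varphi_1+c$ on any given ball when $c$ is large. Hence replacing $\varphi_1$ by $\varphi_1'$ does not decrease the total mass.

Replacing the entries one at a time by the canonical function of a large lattice polytope, we get finiteness from (M3). Now suppose that $\Delta_1\subset\Delta_1'+\overline{\mathrm B}(0,\rho)$, and use $\varphi_1'+(\rho+\varepsilon)\|\cdot\|$ as the replacement. Letting $\varepsilon\to0$, the mass for $\varphi_1$ is at most the mass for $\varphi_1'$ plus $\rho$ times the mass for $\|\cdot\|$. This gives the dependence on the $\Delta_j$ alone, the monotonicity and the continuity. For rational polytopes the mass is the intersection number $D_1\cdots D_n\cdot\overline Y$, which is the same over $K$ and $K_0$. This proves (i).

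Part (ii) follows because the measures converge vaguely and their total masses converge.

For (iii), note that $\cL-\cL$ is stable under maxima and minima. By locality we may truncate $v$ and assume that it is bounded. Then $\MA_Y(v,f_2,\dots,f_n)$ has total mass zero, so we may add a constant to $u$ and assume that $u=a-b\ge0$ with $a,b\in\cL$. Apply (M2) to the compactly supported function $\max\{a,b+\varepsilon\|\cdot\|\}-(b+\varepsilon\|\cdot\|)$, and let $\varepsilon\to0$ using (ii).
\end{proof}

We abbreviate $\deg_Y(\Delta,\dots,\Delta)$ to $\deg_Y(\Delta)$.

\subsection{Heights}
The next definition is \cite[Definition 4.3.7]{Per1}, with $Y$ in place of $U$.

\begin{dfn}\label{dfn:height}
For nef model divisors, $\htor(Y;\bphi)$ is the local toric height of $\overline Y$ in the sense of \cite{BPS}. For relatively bounded $\varphi_i$, it is the limit of these heights along decreasing sequences of nef model divisors that converge in the boundary topology and have $\varphi_{i,k}-\psi_{i,k}$ uniformly bounded. In general, it is the infimum of $\htor(Y;\bphi')$ over all relatively bounded $\varphi_i'\ge\varphi_i$ with $\Delta_i'=\Delta_i$. The \emph{tropical height} is $\htrop(Y;\bphi)\coloneqq\htor(Y_{K_0};\bphi)$.
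\end{dfn}

The sequences in the second step exist by \cite[Theorem 4.3.9]{Per1}. For tuples $\ba,\bb$ in $\cL$ such that each $a_i-b_i$ is bounded above, put
\[
E_Y(\ba,\bb)\coloneqq\sum_{i=0}^n\int(a_i-b_i)\dd\MA_Y(a_{<i},b_{>i})\in\R\cup\{-\infty\}.
\]
We define $E_\Sigma$ in the same way from $\MA_\Sigma$.

\begin{prop}\label{prop:height}
The height is well defined and symmetric, and
\begin{equation}\label{eq:tele}
\htor(Y;\bphi)=E_Y(\bphi,\bpsi)=\lim_{k\to\infty}\htor(Y;\bphi^{[k]}).
\end{equation}
If each $a_i-b_i$ is bounded, then
\begin{equation}\label{eq:var}
\htor(Y;\ba)=\htor(Y;\bb)+E_Y(\ba,\bb).
\end{equation}
\end{prop}

\begin{proof}
For model divisors, $\htor(Y;\bphi)=E_Y(\bphi,\bpsi)$ by (M3) and the change of metric formula \cite[Theorem 1.4.17]{BPS}. Convergence in the boundary topology implies locally uniform convergence of the $\varphi_{i,k}$ and $\psi_{i,k}$, and Hausdorff convergence of the $\Delta_{i,k}$. By Lemma \ref{lem:deg}(ii), the limit in the relatively bounded case exists and equals $E_Y(\bphi,\bpsi)$. It is symmetric, being a limit of symmetric expressions.

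In $E_Y(\bphi,\bpsi)$, the function $\varphi_n$ occurs only in the last integrand. Using the symmetry and changing one entry at a time, we obtain \eqref{eq:var} for relatively bounded tuples. In particular, the height is monotone on such tuples when the $\Delta_i$ are fixed.

Every $\varphi_i'$ in the definition dominates some truncation of $\varphi_i$. So $\htor(Y;\bphi)$ is the decreasing limit of $\htor(Y;\varphi_0^{[k_0]},\dots,\varphi_n^{[k_n]})$, and the $k_i$ may tend to infinity in any order. Consider the identity
\[
\htor(Y;\varphi_{<i}^{[k]},\varphi_i^{[l]},\psi_{>i})=\htor(Y;\varphi_{<i}^{[k]},\psi_{\ge i})+\int(\varphi_i^{[l]}-\psi_i)\dd\MA_Y(\varphi^{[k]}_{<i},\psi_{>i}).
\]
Let $k\to\infty$ using Lemma \ref{lem:deg}(ii), and then $l\to\infty$ using monotone convergence. Induction on $i$ gives \eqref{eq:tele}. Finally, \eqref{eq:var} passes from the truncations to the limit by Lemma \ref{lem:deg}(ii).
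\end{proof}

By \eqref{eq:var}, a uniform perturbation of size $\varepsilon$ changes the height by $O(\varepsilon)$. Adding constants to the $\varphi_i$ changes $\htor$ and $\htrop$ by the same finite amount. Moreover, \eqref{eq:dilate} and \eqref{eq:tele} give
\begin{equation}\label{eq:hom}
\htrop(Y;\bphi^\lambda)=\lambda\,\htrop(Y;\bphi).
\end{equation}

\section{Comparison with the tropical height}

In this section we prove Theorems \ref{thm1} and \ref{thm3}. We first establish the comparison formula for relatively bounded functions. We then bound the defect, and use the bound to pass to arbitrary singularities.

\subsection{The defect}
Put $\cY=Y\times\Gm\subset U\times\Gm$. Let $t$ be the coordinate on $\Gm$, and use $\lambda=\log|t|$ as the last tropical coordinate. The measure $\MA_\cY$ vanishes if none of its $n+1$ entries depends on $\lambda$. For a smooth function $\kappa$ of $\lambda$ alone,
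\begin{equation}\label{eq:fubini}
\MA_\cY(\kappa,f_1,\dots,f_n)=\MA_Y\bigl(f_1(\cdot,\lambda),\dots,f_n(\cdot,\lambda)\bigr)\,\kappa''(\lambda)\dd\lambda .
\end{equation}
Both facts follow from \eqref{eq:NA} and \eqref{eq:arch} for smooth entries, and by mollification in general.

For $\varphi\in\cL$, the function $\tphi(x,\lambda)\coloneqq\varphi^\lambda(x)$ is convex on $\NR\times\R_{>0}$.

\begin{dfn}\label{dfn:defect}
The \emph{defect} of $Y$ with respect to $\bphi$ is
\[
\delta(Y;\bphi)\coloneqq\int_{\NR\times\R_{>0}}\min\{\lambda,1\}\dd\MA_\cY(\tphi_0,\dots,\tphi_n).
\]
\end{dfn}

The defect is non-negative, and it is additive and positively homogeneous in each entry. Adding an affine function to $\varphi_i$ adds a linear function to $\tphi_i$, so it does not change the measure.

Suppose that $\vartheta$ is bounded and non-negative on $\Delta$, and put
\[
\widetilde\Delta\coloneqq\{(y,r)\in\Delta\times\R\mid0\le r\le\vartheta(y)\}.
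\]
We regard $(y,r)$ as the character $\chi^yt^r$. The canonical Green's function of $\widetilde\Delta$ is given by $\max_{(y,r)\in\widetilde\Delta}(r\lambda-\langle y,x\rangle)$. It equals $\tphi(x,\lambda)$ for $\lambda>0$ and $\psi(x)$ for $\lambda\le0$. We denote this extension by $\tphi$ as well.

\begin{prop}\label{prop:bounded}
Suppose that the $\vartheta_i$ are bounded and non-negative. Let $\mu$ be the image of $\MA_\cY(\tphi_0,\dots,\tphi_n)$ under $(x,\lambda)\mapsto\lambda$. Then $\mu$ is supported on $\R_{\ge0}$, and for every $c>0$,
\begin{gather}
\htrop(Y;\bphi)=\deg_\cY(\widetilde\Delta_0,\dots,\widetilde\Delta_n),\label{eq:slope}\\
\htrop(Y;\bphi^c)-\htor(Y;\bphi^c)=\int\min\{\lambda,c\}\dd\mu.\label{eq:minc}
\end{gather}
Consequently, $\htor=\htrop-\delta$ for all relatively bounded tuples.
\end{prop}

\begin{proof}
Put $H(\lambda)=\htor(Y;\tphi_0(\cdot,\lambda),\dots,\tphi_n(\cdot,\lambda))$. This function is continuous by \eqref{eq:var}, and vanishes for $\lambda\le0$. Let $\kappa\in C_c^\infty(\R)$. The function $\tphi_i-\psi_i$ is bounded wherever $\lambda$ is bounded. Hence Lemma \ref{lem:deg}(iii), \eqref{eq:fubini} and \eqref{eq:tele} give
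\begin{align*}
\int\kappa\dd\mu&=\sum_i\int\kappa\dd\MA_\cY(\tphi_{<i},\tphi_i-\psi_i,\psi_{>i})\\
&=\sum_i\int(\tphi_i-\psi_i)\dd\MA_\cY(\kappa,\tphi_{<i},\psi_{>i})=\int H\kappa''\dd\lambda .
\end{align*}
So $\mu=H''$ as distributions. It follows that $\mu$ is supported on $\R_{\ge0}$ and that $H(c)=\int\max\{c-\lambda,0\}\dd\mu$. As $c\to\infty$, the ratio $H(c)/c$ tends to the total mass of $\mu$, which is $\deg_\cY(\widetilde\Delta_0,\dots,\widetilde\Delta_n)$.

The same argument applies over $K_0$, with the same degree. There the ratio is constant and equal to $\htrop(Y;\bphi)$, by \eqref{eq:hom}. This proves \eqref{eq:slope}. Since $c-\max\{c-\lambda,0\}=\min\{\lambda,c\}$, we also get \eqref{eq:minc}. For the last assertion, add constants to make the roof functions non-negative and take $c=1$.
\end{proof}

\subsection{The uniform bound}
The following estimate is slightly stronger than the one in Theorem \ref{thm1}.

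\begin{thm}\label{thm:bound}
There is a constant $C_Y$ such that, for all $\varphi_0,\dots,\varphi_n\in\cL$,
\[
\delta(Y;\bphi)\le\int_{\NR\times\R_{>0}}\lambda\dd\MA_\cY(\tphi_0,\dots,\tphi_n)\le C_Y\prod_{i=0}^n\diam(\Delta_i).
\]
\end{thm}

\begin{proof}
\emph{Reduction to one smooth function.} If some $\Delta_i$ is a point, then $\tphi_i$ is linear and the measure vanishes. Otherwise, after adding linear functions and multiplying by positive scalars, we may assume that each $\Delta_i$ contains $0$ and has diameter $1$. The average $\varphi$ of the $\varphi_i$ is then $1$-Lipschitz. By positivity and multilinearity, the mixed measure is at most $(n+1)^{n+1}\MA_\cY(\tphi,\dots,\tphi)$. By mollification and Fatou's lemma, it suffices to bound
\[
I(\varphi)\coloneqq\int_{\lambda>0}\lambda\dd\MA_\cY(\tphi,\dots,\tphi)
\]
uniformly over smooth $1$-Lipschitz convex functions $\varphi$.

The Hessian of $\tphi$ at $(x,\lambda)$ is the pullback of $\lambda^{-1}D^2\varphi(x/\lambda)$ under $(\xi,l)\mapsto\xi-lx/\lambda$. Therefore
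\[
Q_{\tphi}\bigl((x,\lambda);(0,1),(\xi_1,0),\dots,(\xi_n,0)\bigr)=\lambda^{-n-3}\,Q_\varphi(x/\lambda;x,\xi_1,\dots,\xi_n).
\]
We insert this in \eqref{eq:NA} or \eqref{eq:arch} for $\cY$, and substitute $s=1/\lambda$.

\emph{The non-archimedean case.} We obtain
\begin{equation}\label{eq:INA}
I(\varphi)=(n+1)!\sum_\tau m_\tau\int_0^\infty\!\!\int_\tau s^n\,Q_\varphi(sx;x,\xi_\tau)\dd x_\tau\dd s .
\end{equation}
Parametrize $\tau$ by $F(u)=p_\tau+\sum_ju_j\xi_{\tau,j}$, with $p_\tau\in\tau$. Lemma \ref{lem:hess} with $P=0$ bounds the double integral by $2^{n+1}\|p_\tau\|\prod_j\|\xi_{\tau,j}\|$.

\emph{The archimedean case.} We may assume that $K=\mathbb C$. By resolution of singularities, there is a smooth projective variety mapping birationally onto a projective closure of $Y$, such that the inverse image of the boundary is a simple normal crossings divisor. Cover this variety by finitely many unit polydiscs. We choose each of them inside a larger coordinate polydisc in which the boundary is contained in $\{z_1\cdots z_n=0\}$. It is enough to bound the contribution of one polydisc.

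On the larger polydisc, every character of $U$ is a monomial in $z$ times a holomorphic unit. Put $z_j=e^{-\zeta_j}$ and $\zeta_j=r_j+\mathrm i\omega_j$, with $r_j>0$ and $0<\omega_j<2\pi$. These coordinates cover the unit polydisc up to a null set. In them,
\[
\Phi=\sum_j\zeta_jv_j+a(z),\qquad F=\sum_jr_jv_j+A,\qquad A=\operatorname{Re}a(z),
\]
where $v_j\in N$ and $a$ is holomorphic near the closed unit polydisc. The function $A$ is bounded. Since $\partial_{\zeta_j}=-z_j\partial_{z_j}$, its derivatives of order one or two in $(r_j,\omega_j)$ are $O(e^{-r_j})$. Its second derivatives involving two indices $j\ne k$ are $O(e^{-r_j-r_k})$. Up to a constant factor, the contribution to $I(\varphi)$ is
\begin{equation}\label{eq:Iarch}
\int_0^\infty\!\!\int s^n\,Q_\varphi(sF;F,\partial_{\zeta_1}\Phi,\dots,\partial_{\zeta_n}\Phi)\dd r\dd\omega\dd s .
\end{equation}

The Cauchy--Riemann equations give $\partial_{\zeta_j}\Phi=\partial_{r_j}F-\mathrm i\,\partial_{\omega_j}F$. For $J\subset\{1,\dots,n\}$, put $u_j=\omega_j$ if $j\in J$, and $u_j=r_j$ otherwise. Expanding the wedge product and using the Cauchy--Schwarz inequality, we get
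\[
Q_\varphi(sF;F,\partial_{\zeta_1}\Phi,\dots,\partial_{\zeta_n}\Phi)\le2^n\sum_JQ_\varphi(sF;F,\partial_{u_1}F,\dots,\partial_{u_n}F).
\]
Fix $J$. Freeze the remaining variables, namely $r_j$ for $j\in J$ and $\omega_j$ for $j\notin J$. Then $F$ is a function of $u$ on a product of intervals. By the bounds on $A$, there is a constant $c$, independent of the frozen variables, such that
\[
\|D_u^2F(\xi,\xi)\|\le c\sum_je^{-r_j}\xi_j^2=D_u^2P(\xi,\xi),\qquad P(u)\coloneqq c\sum_{j\notin J}e^{-r_j}+\frac c2\sum_{j\in J}e^{-r_j}\omega_j^2 .
\]
The same bounds show that the other hypotheses of Lemma \ref{lem:hess} hold with
\[
c_0=O\Bigl(1+\sum_{j\in J}r_j\Bigr),\qquad c_j=O(e^{-r_j})\ \ (j\in J),\qquad c_j=O(1)\ \ (j\notin J).
\]
For $c_0$, note that the terms $r_jv_j$ with $j\notin J$ cancel in $F-\sum_ju_j\partial_{u_j}F$, and that $r_je^{-r_j}$ is bounded. The lemma gives
\[
\int_0^\infty\!\!\int s^n\,Q_\varphi(sF;F,\partial_{u_1}F,\dots,\partial_{u_n}F)\dd u\dd s=O\Bigl(\Bigl(1+\sum_{j\in J}r_j\Bigr)\prod_{j\in J}e^{-r_j}\Bigr),
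\]
with a constant that depends only on the polydisc. The right-hand side is integrable in the frozen variables. Hence \eqref{eq:Iarch} is bounded independently of $\varphi$.
\end{proof}

\subsection{Arbitrary singularities}

\begin{thm}\label{thm:exact}
For all $\varphi_0,\dots,\varphi_n\in\cL$, we have $\htor(Y;\bphi)=\htrop(Y;\bphi)-\delta(Y;\bphi)$.
\end{thm}

\begin{proof}
We omit $Y$ from the notation. Let $\rho(\bphi)$ be the image of $\min\{\lambda,1\}\,\MA_\cY(\tphi_0,\dots,\tphi_n)$ under $(x,\lambda)\mapsto x/\lambda$. It is a positive measure on $\NR$ with finite total mass $\delta(\bphi)$, and it is local in $\bphi$. Hence
\begin{equation}\label{eq:lsc}
\delta(\bphi)\le\liminf_k\delta(\bphi_k)\quad\text{if $\bphi_k=\bphi$ on any given ball for large $k$.}
\end{equation}
Next, let $\ba$ and $\bb$ be tuples that differ only in the $i$-th entry, with $a_i-b_i$ compactly supported. We claim that
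\begin{equation}\label{eq:dvar}
\delta(\ba)-\delta(\bb)=\int(a_i-b_i)\dd\bigl(\MA_\Sigma(a_{\ne i})-\MA_Y(a_{\ne i})\bigr).
\end{equation}
By locality, neither side changes when all entries are replaced by their $k$-th truncations with $k$ large. The claim then follows from Proposition \ref{prop:bounded} and \eqref{eq:var}.

Apply Proposition \ref{prop:bounded} and Theorem \ref{thm:bound} to $\bphi^{[k]}$, and let $k\to\infty$. We find that $\htor(\bphi)$ and $\htrop(\bphi)$ are both finite or both $-\infty$. In the second case the identity holds because $\delta(\bphi)$ is finite. In the first case, \eqref{eq:lsc} gives $\delta(\bphi)\le\htrop(\bphi)-\htor(\bphi)$.

For the opposite inequality, subtract constants so that $\varphi_i(0)<0$ for all $i$. Fix $i$, and apply \eqref{eq:dvar} to the tuples whose other entries are $\varphi_{<i},\psi_{>i}$ and whose $i$-th entries are
\[
b_i=\varphi_i+\varepsilon\|\cdot\|,\qquad a_i=\max\{b_i,\psi_i\}.
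\]
The difference $a_i-b_i$ has compact support, and it increases to $\psi_i-\varphi_i$ as $\varepsilon\to0$. This limit is integrable for both measures, by \eqref{eq:tele} and the finiteness of the heights. By additivity and Theorem \ref{thm:bound}, we have $\delta(\bb)=\delta(\varphi_{\le i},\psi_{>i})+O(\varepsilon)$. Moreover, $a_i=\psi_i$ on any given ball for small $\varepsilon$. So \eqref{eq:lsc} yields
\[
\delta(\varphi_{<i},\psi_{\ge i})\le\delta(\varphi_{\le i},\psi_{>i})+\int(\psi_i-\varphi_i)\dd\bigl(\MA_\Sigma(\varphi_{<i},\psi_{>i})-\MA_Y(\varphi_{<i},\psi_{>i})\bigr).
\]
Summing over $i$, we obtain $0\le\delta(\bpsi)\le\delta(\bphi)-\htrop(\bphi)+\htor(\bphi)$.
\end{proof}

The next result shows that the defect cannot be omitted from the formula.

\begin{prop}\label{prop:vanish}
We have $\delta(Y;\bphi)=0$ for all $\bphi$ if and only if $\Trop(Y^{\an})=|\Sigma|$.
\end{prop}

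\begin{proof}
Suppose that the defect vanishes identically, and put $q(x)=(1+\|x\|^2)^{1/2}$. For $u\in C_c^\infty(\NR)$, the function $u+cq$ is convex when $c$ is large. Hence \eqref{eq:dvar} gives $\MA_Y(q,\dots,q)=\MA_\Sigma(q,\dots,q)$. Since $D^2q$ is positive definite, \eqref{eq:NA} and \eqref{eq:arch} show that these measures have supports $\Trop(Y^{\an})$ and $|\Sigma|$.

Conversely, suppose that $\Trop(Y^{\an})=|\Sigma|$. In the non-archimedean case, each maximal cell lies in one of the $n$-dimensional linear spaces $V_\sigma$. In the archimedean case, the same is true for the image of a connected chart, because $F$ is real analytic. So the $n+1$ vectors in \eqref{eq:INA} or \eqref{eq:Iarch} are linearly dependent, and $I(\varphi)=0$ for smooth $\varphi$. The first step of the proof of Theorem \ref{thm:bound} then shows that all defects vanish.
\end{proof}

\subsection{The optimal bound over a number field}
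We use the following facts about canonical heights with respect to nef toric divisors \cite{BPS}. They satisfy the projection formula, are non-negative on effective cycles, and vanish on closures of orbits. If $g$ is a non-zero rational function on a subvariety of dimension $n+1$, the arithmetic B\'ezout formula gives
\begin{equation}\label{eq:bezout}
\hcan(\operatorname{div}g)=\sum_v\nu_v\int\log|g|_v\dd\beta_v ,
\end{equation}
where $\beta_v$ is the $v$-adic measure of the $n+1$ canonically metrized divisors on that subvariety.

\begin{proof}[Proof of Theorem \ref{thm3}]
First let the $\vartheta_i$ be non-negative, rational and piecewise affine. Choose a projective toric variety $\widetilde X$ with torus $U\times\Gm$, on which the polytopes $\widetilde\Delta_i$ define nef $\mathbb Q$-divisors $\widetilde D_i$ and $t$ defines a morphism to $\mathbb P^1$. On the closure of $\cY$ we have
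\[
\operatorname{div}(t-1)=\overline Y\times\{1\}-Z,
\]
where $Z$ is effective and lies over $t=\infty$. Since $\tphi_i(x,0)=\psi_i(x)$, the canonical height of the first term is $\hcan(Y)$.

Work over a completed algebraic closure of $\mathbb K_v$. The measure $\beta_v$ is invariant under $t\mapsto\zeta t$ whenever $|\zeta|_v=1$. We claim that
\[
\int\log|t-1|_v\dd\beta_v=\int\max\{\log|t|_v,0\}\dd\beta_v .
\]
For archimedean $v$, this follows from Jensen's formula. For non-archimedean $v$, the two integrands agree outside $\{|t-1|_v<1\}$. That set has infinitely many disjoint translates of equal mass, so it has mass zero. Let $\mu_v$ be the measure of Proposition \ref{prop:bounded} at $v$. Then \eqref{eq:bezout} becomes
\begin{equation}\label{eq:moment}
\sum_v\nu_v\int\lambda\dd\mu_v=\hcan(Y)-\hcan(Z)\le\hcan(Y).
\end{equation}
In particular, $\sum_v\nu_v\,\delta(Y_{\mathbb K_v};\bth)\le\hcan(Y)$. The assumption $\vartheta_i\ge0$ can be dropped, since constants do not affect the defect.

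By truncation and \cite[Propositions 2.5.23 and 2.5.24]{BPS}, every $\varphi_i$ with convex set $\Delta_i$ is a locally uniform limit of rational piecewise affine convex functions with the same set. Fatou's lemma extends the inequality to all $\bth$.

To prove that the bound is optimal, let $w\in N$. Take $\vartheta_i(y)=\langle y,w\rangle+c_i$ on $\Delta_i$, with integers $c_i$ so large that $\vartheta_i\ge0$. By \eqref{eq:minc}, \eqref{eq:moment} and monotone convergence,
\[
\lim_{c\to\infty}\sum_v\nu_v\,\delta(Y_{\mathbb K_v};c\,\bth)=\hcan(Y)-\hcan(Z).
\]
It remains to choose $w$ so that $\hcan(Z)=0$.

Let $X$ be a projective toric variety on which the $\Delta_i$ define divisors $D_i$. We may assume that $(p,t)\mapsto w(t)p$ extends to a morphism $\pi\colon\widetilde X\to X$. On $\{\lambda\ge0\}$, the canonical Green's functions of $\widetilde D_i$ and $\pi^*D_i$ differ by $c_i\lambda=\log|t^{c_i}|_v$ at every place. So the associated metrized line bundles are isometric on the fibre $t=\infty$, and $\hcan(Z)=\hcan(\pi_*Z)$.

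The cycle $\pi_*Z$ is the limit of $w(t)\overline Y$ as $t\to\infty$. Embed $X$ equivariantly in a projective space. Choose $w$ so that it separates the finitely many weights of $U$ occurring in the Chow form of $\overline Y$. The Chow form of the limit is then an eigenvector of $U$. Hence $\pi_*Z$ is a sum of closures of orbits, and its canonical height is zero.
\end{proof}

\section{Integral formulas for the tropical height}

We now prove Theorem \ref{thm2}. The case of equal divisors rests on slicing $\widetilde\Delta$, and the mixed case on the homogeneity \eqref{eq:hom}.

\subsection{Equal divisors}

\begin{lem}\label{lem:val}
If $A$, $B$ and $A\cup B$ are non-empty compact convex subsets of $\MR\times\R$, then
\[
\deg_\cY(A\cup B)+\deg_\cY(A\cap B)=\deg_\cY(A)+\deg_\cY(B).
\]
\end{lem}

\begin{proof}
The canonical functions of $A\cup B$ and $A\cap B$ are $\max\{\psi_A,\psi_B\}$ and $g=\min\{\psi_A,\psi_B\}$. Put $a=\psi_A-g$ and $b=\psi_B-g$, so that the four functions are $g+a+b$, $g$, $g+a$ and $g+b$. By multilinearity, it suffices to show that $\MA_\cY$ vanishes when both $a$ and $b$ are among its entries. We have $a,b\ge0$ and $ab=0$. So the functions $\max\{\psi_A-\varepsilon,g\}-g$ and $b$ have disjoint supports, and a measure having both as entries vanishes by locality. Let $\varepsilon\to0$.
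\end{proof}

\begin{thm}\label{thm:layer}
Let $\varphi\in\cL$, and put $\Delta(r)=\{\vartheta\ge r\}$. Then
\[
\frac{\htrop(Y;\varphi,\dots,\varphi)}{n+1}=\vartheta_{\max}\deg_Y(\Delta)-\int_{-\infty}^{\vartheta_{\max}}\bigl(\deg_Y(\Delta)-\deg_Y(\Delta(r))\bigr)\dd r .
\]
\end{thm}

\begin{proof}
Suppose first that $\vartheta$ is bounded. Adding a constant changes both sides equally, so we may assume that $\vartheta\ge0$. By \eqref{eq:slope}, we must show that
\begin{equation}\label{eq:cav}
\deg_\cY(\widetilde\Delta)=(n+1)\int_0^{\vartheta_{\max}}\deg_Y(\Delta(r))\dd r .
\end{equation}
Degrees are invariant under translation. Applying \eqref{eq:slope} to a constant roof function, we therefore get
\[
\deg_\cY(A\times[r,r'])=(n+1)(r'-r)\deg_Y(A)
\]
for every compact convex $A\subset\MR$ and $r\le r'$. In particular, horizontal slices have degree zero.

Cut $\widetilde\Delta$ into horizontal slabs. By Lemma \ref{lem:val}, its degree is the sum of their degrees. The slab between heights $r$ and $r'$ contains $\Delta(r')\times[r,r']$ and is contained in $\Delta(r)\times[r,r']$. So $\deg_\cY(\widetilde\Delta)$ lies between the lower and upper Riemann sums of the monotone integrand in \eqref{eq:cav}. This proves \eqref{eq:cav}.

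In general, the roof functions $\vartheta_k$ of $\varphi^{[k]}$ decrease pointwise to $\vartheta$, and have maximum $\vartheta_{\max}$ for large $k$. For $r\le\vartheta_{\max}$, the compact sets $\{\vartheta_k\ge r\}$ decrease to $\Delta(r)$, so their degrees decrease to $\deg_Y(\Delta(r))$. We conclude by \eqref{eq:tele} and monotone convergence.
\end{proof}

\subsection{The mixed case}
Write $\Theta_\sigma(\bphi)$ for the measure $\Theta_{V_\sigma}(\bphi)$ of Subsection \ref{app:theta}, so that
\[
\MI_\sigma(\bth)=\lim_{R\to\infty}\Theta_\sigma(\bphi)\bigl(\sigma\cap\overline{\mathrm B}(0,R)\bigr).
\]
For smooth $f$, put $f^\circ(x)=f(x)-\langle\nabla f(x),x\rangle$. This is the derivative of $f^\lambda(x)$ at $\lambda=1$. For smooth $\varphi_i$, Lemma \ref{lem:Theta}(i) and \eqref{eq:NA} give
\begin{equation}\label{eq:smooth}
\sum_\sigma m_\sigma\,\Theta_\sigma(\bphi)|_\sigma=\sum_i\varphi_i^\circ\,\MA_\Sigma(\varphi_{\ne i}).
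\end{equation}
We begin with an identity of Pohozaev type.

\begin{lem}\label{lem:poh}
Let $\ba,\bb$ be tuples of smooth functions in $\cL$ that agree outside a closed ball $B$. Then
\[
E_\Sigma(\ba,\bb)=\sum_\sigma m_\sigma\bigl(\Theta_\sigma(\ba)-\Theta_\sigma(\bb)\bigr)(\sigma\cap B).
\]
\end{lem}

\begin{proof}
By telescoping and symmetry, we may assume that only the entries of index $0$ differ. Put $u=a_0-b_0$. By \eqref{eq:dilate},
\[
\lambda\int u\dd\MA_\Sigma(a_1,\dots,a_n)=\int u^\lambda\dd\MA_\Sigma(a_1^\lambda,\dots,a_n^\lambda).
\]
Differentiate at $\lambda=1$ and apply (M2). The result is
\[
E_\Sigma(\ba,\bb)=\int u^\circ\dd\MA_\Sigma(a_1,\dots,a_n)+\sum_{j=1}^n\int a_j^\circ\dd\MA_\Sigma(u,a_1,\dots,a_{j-1},a_{j+1},\dots,a_n).
\]
By \eqref{eq:smooth}, this is the required identity.
\end{proof}

\begin{thm}\label{thm:cones}
Suppose that $\vartheta_i\le0$ for all $i$. Then
\[
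\sum_\sigma m_\sigma\MI_\sigma(\bth)\le\htrop(Y;\bphi)\le\min_\sigma m_\sigma\MI_\sigma(\bth).
\]
The first inequality is an equality if every $\varphi_i$ is differentiable with Lipschitz gradient. In general,
\[
\htrop(Y;\bphi)=\lim_{\varepsilon\to0^+}\sum_\sigma m_\sigma\MI_\sigma\bigl(\vartheta_0-\varepsilon\|\cdot\|^2,\dots,\vartheta_n-\varepsilon\|\cdot\|^2\bigr).
\]
\end{thm}

\begin{proof}
Subtracting $c>0$ from each $\varphi_i$ changes the height and the mixed integrals by $O(c)$. So we may assume that $\varphi_i(0)<0$ for all $i$. Then the measures $\Theta_\sigma(\bphi)$ are non-positive, by Lemma \ref{lem:Theta}(iii). The same is true after a truncation or a small uniform perturbation. We write $\mathrm h(\bphi)$ for $\htrop(Y;\bphi)$.

\emph{Step 1: open cones.} We claim that
\begin{equation}\label{eq:open}
\mathrm h(\bphi)\le\sum_\sigma m_\sigma\,\Theta_\sigma(\bphi)(\ri\sigma).
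\end{equation}
Suppose first that the $\varphi_i$ are smooth and relatively bounded. For $\lambda>1$, equations \eqref{eq:var} and \eqref{eq:hom} give
\[
\mathrm h(\bphi)=\sum_i\int\frac{\varphi_i^\lambda-\varphi_i}{\lambda-1}\dd\MA_\Sigma(\varphi^\lambda_{<i},\varphi_{>i}).
\]
The integrands are non-positive because $\lambda\vartheta_i\le\vartheta_i$. They converge locally uniformly to $\varphi_i^\circ$ as $\lambda\to1$. Fatou's lemma and \eqref{eq:smooth} give \eqref{eq:open}.

The inequality passes to all relatively bounded tuples by mollification, Lemma \ref{lem:Theta}(ii), and Fatou's lemma on the open subsets $\ri\sigma\subset V_\sigma$. It then passes to arbitrary tuples by truncation, using \eqref{eq:tele} and the locality of $\Theta_\sigma$.

\emph{Step 2: the upper bound.} Fix $\sigma$ and a small vector $w\in\ri\sigma$. Put $\bphi_w=\bphi(\cdot-w)$. Since $\sigma+w\subset\ri\sigma$, Step 1 gives
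\[
\mathrm h(\bphi_w)\le m_\sigma\,\Theta_\sigma(\bphi_w)(\sigma+w).
\]
The translation adds $\langle\cdot,w\rangle$ to each $\vartheta_{I,\sigma}$, and hence adds $w$ to its gradient. So for every bounded Borel set $A\subset V_\sigma$,
\[
\Theta_\sigma(\bphi_w)(A+w)=\Theta_\sigma(\bphi)(A)+O(\|w\|),
\]
uniformly in $A$. Also $\mathrm h(\bphi)=\mathrm h(\bphi_w)+O(\|w\|)$, by \eqref{eq:var}. Letting $w\to0$, we get $\mathrm h(\bphi)\le m_\sigma\MI_\sigma(\bth)$.

\emph{Step 3: the lower bound.} Adding linear functions changes neither $\mathrm h$ nor $\Theta_\sigma$, so we may assume that $0\in\ri\Delta_i$. Fix $0<\varepsilon<1$. The function $\vartheta_i$ is bounded on the compact set $(1-\varepsilon)\Delta_i\subset\ri\Delta_i$. Hence there is $C>0$ such that $(1-\varepsilon)\psi_i\le\varphi_i+C$ for all $i$. For $0<\eta<1$, put
\[
b_i=\varphi_i+\eta\|\cdot\|,\qquad a_i=\max\{b_i,(1-\varepsilon)\psi_i\},\qquad B=\overline{\mathrm B}(0,2C/\eta).
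\]
Then $a_i=b_i$ on $\{\|x\|\ge C/\eta\}$, and $b_i(0)<a_i(0)=0$.

Apply Lemma \ref{lem:poh} to mollifications $\bb_k$ and $\ba_k$, and let $k\to\infty$. By Lemma \ref{lem:Theta}(iii), we have $\Theta_\sigma(\ba_k)(\sigma\cap B)\le o(1)$. The positive measures $-\Theta_\sigma(\bb_k)$ converge vaguely to $-\Theta_\sigma(\bb)$, and the mass of a compact set is upper semicontinuous under vague convergence. Therefore
\[
E_\Sigma(\bb,\ba)\ge\sum_\sigma m_\sigma\,\Theta_\sigma(\bb)(\sigma\cap B).
\]
Expand $\Theta_\sigma(\bb)$ as a polynomial in $\eta$, whose constant term is $\Theta_\sigma(\bphi)$. By Lemma \ref{lem:Theta}(iii), the other terms contribute at least
\[
-C'\eta\,\max_i\,\sup_B\,(\psi_i-\varphi_i),
\]
where $C'$ does not depend on $\eta$. This tends to zero with $\eta$, because $\psi_i-\varphi_i=o(\|x\|)$ and $B$ has radius $2C/\eta$.

We can therefore choose $\varepsilon_l\to0$ and $\eta_l\to0$ such that the corresponding tuples satisfy
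\[
E_\Sigma(\bb,\ba)\ge\sum_\sigma m_\sigma\MI_\sigma(\bth)-1/l .
\]
Along this sequence, $\bb\to\bphi$ and $\ba\to\bpsi$ locally uniformly, and the integrands $b_i-a_i$ are non-positive. Fatou's lemma gives
\[
\mathrm h(\bphi)=E_\Sigma(\bphi,\bpsi)\ge\limsup_lE_\Sigma(\bb,\ba)\ge\sum_\sigma m_\sigma\MI_\sigma(\bth).
\]

\emph{Step 4: equality.} Suppose that the gradients $\nabla\varphi_i$ are Lipschitz, and put $\varphi_I=\sum_{i\in I}\varphi_i$. The set $\{\nabla\vartheta_{I,\sigma}\in\sigma\setminus\ri\sigma\}$ is contained in the image of $\sigma\setminus\ri\sigma$ under the Lipschitz map $-\nabla(\varphi_I|_{V_\sigma})$. So it is a null set, and $\Theta_\sigma(\bphi)(\ri\sigma)=\MI_\sigma(\bth)$. Steps 1 and 3 then give equality.

In general, $\vartheta_i-\varepsilon\|\cdot\|^2$ is strongly concave, so the associated convex function has Lipschitz gradient. That function differs uniformly from $\varphi_i$ by $O(\varepsilon)$. The limit formula follows from \eqref{eq:var}.
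\end{proof}

\subsection{Finiteness and examples}

\begin{cor}\label{cor:finite}
Let $\overline D_0,\dots,\overline D_n$ be nef divisors.
\begin{enumerate}
\item The height $\htor(Y;\overline D_0,\dots,\overline D_n)$ is finite if and only if $\MI_\sigma(\bth)$ is finite for every maximal cone $\sigma$.
\item If $Y$ has finite height, then so does every $n$-dimensional subvariety whose tropical fan has support contained in $|\Sigma|$.
\item All subvarieties of dimension $n$ have finite height if and only if all subtori of dimension $n$ do.
\item If $n=d$, then $\htor(U;\overline D_0,\dots,\overline D_d)=\MI_{\NR}(\bth)$.
\end{enumerate}
\end{cor}

\begin{proof}
Adding constants does not affect finiteness. By \eqref{eq:var} and Lemma \ref{lem:Theta}(ii), it changes both sides of (iv) equally. So we may assume that $\vartheta_i\le0$. Then (i) follows from Theorems \ref{thm1} and \ref{thm:cones}.

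The measure $\Theta_\sigma(\bphi)$ is non-positive and depends on $\sigma$ only through $V_\sigma$. In (ii), each maximal cone of the smaller fan is covered by maximal cones of $\Sigma$ with the same span. In (iii), each $V_\sigma$ is the tropical fan of a subtorus. So both statements follow from (i).

For $Y=U$, the defect vanishes by Proposition \ref{prop:vanish}. The fan has the single cone $\NR$, of multiplicity one, so the two bounds in Theorem \ref{thm:cones} coincide. This proves (iv).
\end{proof}

\begin{ex}
Let $\Delta$ be the standard simplex, and let $\vartheta(y)=-(y_1+\dots+y_d)^{-\alpha}$ with $\alpha>0$. This gives a metric on $\mathcal O_{\mathbb P^d}(1)$ that is singular at the origin $0\in\mathbb A^d$. For $r\le-1$, the polytope $\{\vartheta\ge r\}$ corresponds to the divisor $H-|r|^{-1/\alpha}E$ on the blow-up of the origin. Here $H$ is the hyperplane class and $E$ is the exceptional divisor. Hence
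\[
\deg_Y(\{\vartheta\ge r\})=\deg\overline Y-|r|^{-n/\alpha}\operatorname{mult}_0\overline Y .
\]
By Theorems \ref{thm1} and \ref{thm:layer}, the height of $Y$ is finite if and only if $\alpha<n$ or $0\notin\overline Y$. For $\alpha<n$,
\[
\htor(Y;\overline D)=-(n+1)\Bigl(\deg\overline Y+\frac{\alpha}{n-\alpha}\operatorname{mult}_0\overline Y\Bigr)-\delta(Y;\overline D),
\]
and the defect is bounded independently of $\alpha$. In particular, finiteness for $U$ neither implies nor follows from finiteness for a given subvariety.
\end{ex}

\begin{ex}\label{ex:mixed}
Let $Y=U=\Gm$, and let $\vartheta_i(y)=-y^{-\alpha_i}$ on $[0,1]$, with $\alpha_0,\alpha_1>0$. Put $\gamma_i=\alpha_i/(1+\alpha_i)$. The function $\varphi_i$ is affine for $x\le\alpha_i$, and is a negative multiple of $x^{\gamma_i}$ for $x\ge\alpha_i$. For large $x$, the measure $\Theta_\R(\varphi_0,\varphi_1)$ has density $\varphi_0^\circ\varphi_1''+\varphi_1^\circ\varphi_0''$, a negative multiple of $x^{\gamma_0+\gamma_1-2}$. So $\htor(U;\overline D_0,\overline D_1)$ is finite if and only if $\alpha_0\alpha_1<1$. The hypothesis of \cite[Corollary 4.3.14]{Per1} requires both $\alpha_0<1$ and $\alpha_1<1$.
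\end{ex}

\appendix
\section{Two convex-analytic lemmas}

\subsection{Localized mixed integrals}\label{app:theta}
Let $V\subset\NR$ be a rational subspace of dimension $n$. Let $\MA_V$ be the measure $\MA_Y$ for the subtorus $Y$ with tropicalization $V$. It is the mixed real Monge--Amp\`ere measure of the restrictions to $V$. For $\varphi\in\cL$, the roof function of $\varphi|_V$ is
\[
\vartheta_V(z)=\sup\{\vartheta(y)\mid y|_V=z\}=\inf_{x\in V}\bigl(\varphi(x)+\langle z,x\rangle\bigr).
\]
It is differentiable almost everywhere on its bounded domain, and
\begin{equation}\label{eq:fenchel}
\nabla\vartheta_V(z)=x\quad\Longrightarrow\quad\vartheta_V(z)=\varphi(x)+\langle z,x\rangle .
\end{equation}
For a bounded Borel set $A\subset V$, we may therefore define the finite numbers
\[
\Theta_V(\varphi)(A)\coloneqq\int_{\{\nabla\vartheta_V\in A\}}\vartheta_V,\qquad
\Theta_V(\bphi)(A)\coloneqq\sum_{\emptyset\ne I\subset\{0,\dots,n\}}(-1)^{n+1-|I|}\,\Theta_V\Bigl(\sum_{i\in I}\varphi_i\Bigr)(A).
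\]

\begin{lem}\label{lem:Theta}
Let $\varphi_0,\dots,\varphi_n\in\cL$.
\begin{enumerate}
\item If the $\varphi_i$ are smooth, then $\Theta_V(\bphi)=\sum_i\varphi_i^\circ\,\MA_V(\varphi_{\ne i})$.
\item The measure $\Theta_V(\bphi)$ is vaguely continuous under uniform convergence. It is local, and it is additive and positively homogeneous in each entry. Adding an affine function $\ell$ to $\varphi_i$ adds $\ell(0)\,\MA_V(\varphi_{\ne i})$ to it.
\item We have
\[
\sum_i(\varphi_i-\psi_i)\,\MA_V(\varphi_{\ne i})\le\Theta_V(\bphi)\le\sum_i\varphi_i(0)\,\MA_V(\varphi_{\ne i}).
\]
\end{enumerate}
In particular, the limit \eqref{eq:MI} exists in $\R\cup\{-\infty\}$.
\end{lem}

\begin{proof}
For smooth $\varphi$, the change of variables $z=-\nabla(\varphi|_V)(x)$ and \eqref{eq:fenchel} give
\[
\Theta_V(\varphi)=\varphi^\circ\det D^2(\varphi|_V)\dd x .
\]
This expression is a homogeneous polynomial of degree $n+1$ in $\varphi$. The alternating sum extracts the coefficient of $s_0\cdots s_n$ from its value at $\sum_is_i\varphi_i$. This proves (i).

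If $\varphi_k\to\varphi$ uniformly, the functions $\vartheta_{k,V}$ have the same domain as $\vartheta_V$ and converge uniformly to it. Their gradients converge almost everywhere \cite[Theorem 24.5]{Roc}. For continuous $u$ with compact support, the functions $u(\nabla\vartheta_{k,V})\,\vartheta_{k,V}$ are uniformly bounded, by \eqref{eq:fenchel}. Dominated convergence gives the vague continuity. The other assertions in (ii) follow from (i) by mollification.

For smooth $\varphi$, we have $\varphi-\psi\le\varphi^\circ$ because $-\nabla\varphi\in\Delta$, and $\varphi^\circ\le\varphi(0)$ by convexity. So (iii) also follows from (i) by mollification. It shows that the positive part of $\Theta_V(\bphi)$ has finite mass, which gives the last assertion.
\end{proof}

\subsection{A Hessian estimate on curved cones}

\begin{lem}\label{lem:hess}
Let $\Omega\subset\R^n$ be open and convex. Let $F\colon\Omega\to\NR$ and $P\colon\Omega\to\R$ be smooth. Suppose that there are constants $c_0,\dots,c_n$ such that, on $\Omega$,
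\begin{gather*}
\|D^2F(\xi,\xi)\|\le D^2P(\xi,\xi)\quad(\xi\in\R^n),\qquad\|\partial_jF\|+|\partial_jP|\le c_j\quad(1\le j\le n),\\
\Bigl\|F-\sum_ju_j\partial_jF\Bigr\|+\Bigl|P-\sum_ju_j\partial_jP\Bigr|\le c_0 .
\end{gather*}
Then every smooth $1$-Lipschitz convex function $\varphi$ on $\NR$ satisfies
\[
\int_0^\infty\!\!\int_\Omega s^n\,Q_\varphi(sF;F,\partial_1F,\dots,\partial_nF)\dd u\dd s\le2^{n+1}c_0c_1\cdots c_n .
\]
\end{lem}

\begin{proof}
On the convex cone $\Gamma=\{(s,w)\mid s>0,\ u=w/s\in\Omega\}$, define
\[
\widetilde F(s,w)=sF(u),\qquad\widetilde P(s,w)=sP(u),\qquad G=\varphi\circ\widetilde F+\widetilde P .
\]
The columns of the Jacobian matrix $\mathsf J$ of $\widetilde F$ are $F-\sum_ju_j\partial_jF$ and $\partial_1F,\dots,\partial_nF$. The second derivative of $\widetilde F$ in the direction $(\dot s,\dot w)$ is $s^{-1}D^2F(\xi,\xi)$, with $\xi=\dot w-\dot su$. The same formulas hold for $\widetilde P$.

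Since $\|\nabla\varphi\|\le1$, the first hypothesis gives
\[
D^2G\ge\mathsf J^{\mathsf T}\,D^2\varphi(sF)\,\mathsf J\ge0 .
\]
So $G$ is convex, and $\det D^2G\ge Q_\varphi(sF;F,\partial_1F,\dots,\partial_nF)$. By the other hypotheses, $\nabla G$ takes values in the box $\prod_{j=0}^n[-c_j,c_j]$.

The gradient of a convex function is injective on the set where its Hessian is positive definite. Hence $\int_\Gamma\det D^2G\dd w\dd s$ is at most the volume of this box. The substitution $\mathrm dw=s^n\,\mathrm du$ finishes the proof.
\end{proof}

\end{document}
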